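\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}_1}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\mi}{\mu_{\mathrm{init}}}
\newcommand{\mf}{\mu_{\mathrm{fin}}}
\newcommand{\pf}{p_{\mathrm{fin}}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
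\newcommand{\err}{\operatorname{Err}}
\newcommand{\js}{\operatorname{JS}}

\title{Sharp Consistency Bounds for Penalized Kinetic Mean-Field Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a kinetic mean-field planning problem whose terminal constraint is relaxed to a relative-entropy penalty of weight $\lambda$. Bayraktar, Ding and Horikawa bounded the consistency error of the penalized equilibria by $C\lambda^{-1/2}$ and left the optimal rate open. We prove that it is $\lambda^{-1}$. The bound holds in weighted total variation on path space. The drift need only be Lipschitz with linear growth, and the logarithmic Sobolev inequality for the target is replaced by a tail condition that follows from any stretched exponential moment. If the target has a positive density, a matching lower bound holds unless the uncontrolled dynamics already reach it. Some tail condition is necessary: the rate $\lambda^{-1}$ can fail for a target with moments of all orders. The proof rests on a Lipschitz stability estimate for entropic optimal plans that needs no semiconcavity.
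\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the approximation, by penalization, of the planning problem for agents with kinetic dynamics
\begin{equation}\label{eq:sde}
dX_t=V_t\,dt,\qquad dV_t=\bigl[f(t,X_t,V_t,\mu_t)+\alpha_t\bigr]dt+dW_t,\qquad (X_0,V_0)\sim\mi .
\end{equation}
Here $W$ is a Brownian motion in $\R^d$, $\alpha$ is the control, and the flow $\bmu=(\mu_t)_{t\in[0,T]}$ describes the population, which has to reach a given law $\mf$ at time $T$. We follow the formulation of Bayraktar, Ding and Horikawa \cite{BDH}. Let $R^{\bmu}$ be the law of \eqref{eq:sde} with $\alpha\equiv0$ and let $H$ denote relative entropy. For a frozen flow $\bmu$, the hard and the soft Schr\"odinger bridges are
\begin{align}
P^{\bmu}&:=\operatorname*{arg\,min}\bigl\{H(Q\,|\,R^{\bmu}) : Q_0=\mi,\ Q_T=\mf\bigr\},\label{eq:hard}\\
P^{\lambda,\bmu}&:=\operatorname*{arg\,min}\bigl\{H(Q\,|\,R^{\bmu})+\lambda H(Q_T\,|\,\mf) : Q_0=\mi\bigr\}.\label{eq:soft}
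\end{align}
A flow is a mean-field equilibrium (MFE) if it is the flow of marginals of $P^{\bmu}$, and a $\lambda$-MFE if it is that of $P^{\lambda,\bmu}$. Equilibria of both kinds exist, and the MFE can be non-unique \cite{BDH}. The quality of a $\lambda$-MFE $\bmu^\lambda$ is therefore measured by its \emph{consistency error}
\[
\err(\bmu^\lambda):=\sup_{t\in[0,T]}\W\bigl(\mu^\lambda_t,P_t^{\bmu^\lambda}\bigr).
\]

The main quantitative result of \cite[Theorem~2.25, Corollary~2.26]{BDH} is $\err(\bmu^\lambda)\le C\lambda^{-1/2}$. It requires $f$ to be bounded together with all its space derivatives, and $\mf$ to satisfy a logarithmic Sobolev inequality and to have a log-density whose gradient grows at most linearly. A Gaussian example there has error at least $c\lambda^{-1}$, and closing the gap is posed as a problem in \cite[Section~5]{BDH}. Our first result closes it, under weaker hypotheses.

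\begin{thmintro}[Theorem~\ref{thm:upper} and Corollary~\ref{cor:err}]
Let $f$ be Lipschitz with linear growth and let $\mi$ be sub-Gaussian. Suppose that $\int e^{|w|^\beta}d\mf<\infty$ for some $\beta>0$, and that the density $\pf$ of $\mf$ satisfies $\log\pf\in L^q(\mf)$ for some $q>1$. Then every $\lambda$-MFE with $\lambda\ge1$ satisfies
\[
\err(\bmu^\lambda)\le\W\bigl(P^{\lambda,\bmu^\lambda},P^{\bmu^\lambda}\bigr)\le C\lambda^{-1}.
\]
\end{thmintro}

The estimate holds in total variation with any polynomial weight. It gives the exact order in every non-trivial problem whose target has a positive density.

\begin{thmintro}[Theorem~\ref{thm:lower}]
If moreover $\pf>0$ and the uncontrolled McKean--Vlasov dynamics do not reach $\mf$ at time $T$, then $\err(\bmu^\lambda)\ge c\lambda^{-1}$ for every $\lambda$-MFE with $\lambda$ large.
\end{thmintro}

One would like to have the rate $\lambda^{-1}$ under the hypotheses of the existence theory alone, where $\mf$ has only a second moment. This is false, and even moments of all orders do not suffice. We locate the transition at tails $e^{-h(|w|)}$ for which $h\circ h$ is roughly the logarithm.

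\begin{thmintro}[Theorems~\ref{thm:upper} and~\ref{thm:counter}]
Let $h$ be nondecreasing with $\log r\ll h(r)\le1+r$. If $h(h(r)^{1/3})\gg\log r$, then the condition $\int e^{h(|w|)}d\mf<\infty$ can replace the stretched exponential moment above. If $h(h(r)^3)\ll\log r$, it cannot, even for $f\equiv0$.
\end{thmintro}

Finally, for weak interaction we obtain a rate for the equilibria themselves.

\begin{thmintro}[Theorem~\ref{thm:weak}]
If the Lipschitz constant of $f$ in the measure is small, then the MFE is unique, and the $\lambda$-MFEs converge to it at rate $\lambda^{-1}$.
\end{thmintro}

\subsection{Related literature}

\paragraph{Penalized planning and soft bridges.}
Penalization of the planning problem appears in \cite{ACC,Por}. Garg, Zhang and Zhou \cite{GZZ} studied \eqref{eq:soft} for non-degenerate diffusions and identified its terminal law as a geometric mixture. Formula \eqref{eq:mixture} below is their formula, which we derive again under our hypotheses. Ma, Tan and Xu \cite{MTX} obtained linear rates for penalties that dominate a weighted uniform distance between densities. The relative entropy is quadratic near its zero and is not such a penalty.

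\paragraph{Stability of entropic optimal transport.}
Lipschitz dependence on the marginals is known for bounded costs \cite{CL,DDD}. For unbounded costs, Eckstein and Nutz \cite{EN} proved Lipschitz stability of the value and H\"older stability of the plan; the former is the input of \cite{BDH}. Chiarini, Conforti, Greco and Tamanini \cite{CCGT} obtained Lipschitz-type bounds on the plan when the sum of the cost and a potential is semiconcave. The route to $\lambda^{-1}$ suggested in \cite{BDH} goes through \cite{CCGT} and calls for Hessian bounds on the log-kernel. We use instead the analogue of a familiar fact about electrical networks: the current through a level set of the voltage is at most the injected current (see \cite{LP} for background). We are not aware of an earlier estimate of the form of Proposition~\ref{prop:stab}.

\paragraph{Kinetic transition densities.}
As in \cite{BDH}, we use the Gaussian bounds of Delarue and Menozzi \cite{DM}. In place of the score estimate of \cite{BDH} we need only a local Harnack inequality. It comes from the coupling of Guillin and Wang \cite{GW}, combined with an upper bound on the kernel in the manner of Hamilton's gradient estimate \cite{Ham}.

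\subsection{Organization of the paper}
Section~\ref{sec:setting} contains the assumptions and precise statements. Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:proofs} carries them out. Section~\ref{sec:future} lists what remains open. The kernel estimates are proved in Appendix~\ref{app:kernel}.

\section{Settings and main results}\label{sec:setting}

\subsection{Notation}
Let $\Omega=C([0,T];\R^{2d})$, with supremum norm $\|\omega\|_\infty$ and canonical process $Z=(X,V)$. For a probability $Q$ on $\Omega$, we write $Q_t$ and $Q_{0,T}$ for the laws of $Z_t$ and $(Z_0,Z_T)$. A \emph{flow} is an element of $C([0,T];\mathcal P_1(\R^{2d}))$, and $\dist(\bmu,\bmu'):=\sup_t\W(\mu_t,\mu'_t)$. For a signed measure $\Delta$, $|\Delta|$ is its variation measure and $\|\Delta\|$ is the mass of $|\Delta|$. The closed ball of radius $r$ about the origin is $B_r$, and
\[
S_r:=(\R^{2d}\times\R^{2d})\setminus(B_r\times B_r).
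\]
Constants $C,c>0$ may vary from line to line. Unless stated otherwise they depend only on $T$, $d$, $C_f$, the two boundary laws and the auxiliary parameters $h,k,q$. They never depend on $\lambda$ or $\bmu$.

\subsection{Hard and soft constraint problems}
The following is assumed throughout.

\begin{assump}\label{ass:standing}\leavevmode
\begin{enumerate}
\item $\int e^{\theta|z|^2}\mi(dz)<\infty$ for some $\theta>0$.
\item $\mf$ has a finite second moment and a density $\pf$ with $\log\pf\in L^1(\mf)$.
\item $f$ is measurable, $|f(t,z,\mu)|\le C_f(1+|z|)$, and
\[
|f(t,z,\mu)-f(t,z',\mu')|\le C_f|z-z'|+\ell_f\,\W(\mu,\mu').
\]
\end{enumerate}
\end{assump}

These are the hypotheses of the existence theorems of \cite{BDH}, except that $\mi$ need not have a density. Let $p(z,w)=p^{\bmu}(z,w)$ be the transition density of $R^{\bmu}$ from time $0$ to time $T$, and let $R^{z,w}$ be the bridges of $R^{\bmu}$.

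\begin{lemma}\label{lem:kernel}
The following estimates hold uniformly in $\bmu$.
\begin{enumerate}
\item $e^{-C(1+|z|^2+|w|^2)}\le p(z,w)\le C$.
\item If $r\ge1$, $z,z'\in B_r$ and $|z-z'|\le1/r$, then $p(z,w)\le Cp(z',w)$ for a.e.\ $w\in B_r$.
\item For $k\ge1$, $\int\|\omega\|_\infty^k\,R^{z,w}(d\omega)\le C(1+|z|+|w|)^k$ for $R^{\bmu}_{0,T}$-a.e.\ $(z,w)$.
\end{enumerate}
\end{lemma}

By (i), $H(\mi\otimes\mf\,|\,R^{\bmu}_{0,T})\le C$. Consequently \eqref{eq:hard} and \eqref{eq:soft} have unique minimizers, and
\begin{equation}\label{eq:apriori}
H(Q\,|\,R^{\bmu})+\int\|\omega\|_\infty^2\,dQ\le C\qquad\text{for }Q=P^{\bmu}\text{ and }Q=P^{\lambda,\bmu}.
\end{equation}
See \cite[Propositions~2.9, 2.17, 4.2 and Section~3.2]{BDH}; a density of $\mi$ plays no role in these proofs. By the chain rule for entropy, both minimizers are mixtures of the bridges $R^{z,w}$, and their endpoint laws solve the corresponding static problems with reference $R^{\bmu}_{0,T}$.

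Since $\log p\in L^1(\mi\otimes\mf)$, \cite[Theorem~4.2]{Nutz} shows that $\pi:=P^{\bmu}_{0,T}$ has the form
\begin{equation}\label{eq:product}
\pi(dz,dw)=e^{\phi(z)+\psi(w)}p(z,w)\,\mi(dz)\,\mf(dw)
\end{equation}
with real-valued measurable $\phi,\psi$. Conversely, by the same theorem, a coupling of $\mi$ and $\mf$ of this form equals $P^{\bmu}_{0,T}$.

\subsection{The optimal rate}
A \emph{gauge} is a nondecreasing function $h:[0,\infty)\to[0,\infty)$ with $h(r)\le1+r$ and $h(r)/\log r\to\infty$ as $r\to\infty$.

\begin{assump}\label{ass:tail}\leavevmode
\begin{enumerate}
\item $\int e^{h(|w|)}\mf(dw)<\infty$ for a gauge $h$ with $h\bigl(h(r)^{1/3}\bigr)/\log r\to\infty$.
\item $\log^+\pf\in L^q(\mf)$ for some $q>1$.
\end{enumerate}
\end{assump}

\begin{remark}
In (i) one may take $h(r)=r^\beta$ with $0<\beta\le1$, or even a gauge equal to $\exp((\log r)^\beta)$ for large $r$. Condition (ii) holds for bounded densities. A logarithmic Sobolev inequality gives Gaussian tails by Herbst's argument, and $|\nabla\log\pf|\le C(1+|w|)$ gives $\log^+\pf\le C(1+|w|^2)$. So the hypotheses of \cite[Theorem~2.25]{BDH} imply Assumption~\ref{ass:tail}.
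\end{remark}

\begin{theorem}\label{thm:upper}
Let $\bmu$ be a flow and $\lambda\ge1$.
\begin{enumerate}
\item Under Assumption~\ref{ass:tail}, for every $k\ge1$,
\[
\int_\Omega(1+\|\omega\|_\infty)^k\,d\bigl|P^{\lambda,\bmu}-P^{\bmu}\bigr|\le\frac C\lambda .
\]
\item Under Assumption~\ref{ass:standing} alone, for every $r\ge1$,
\[
\int_\Omega(1+\|\omega\|_\infty)\,d\bigl|P^{\lambda,\bmu}-P^{\bmu}\bigr|\le C\Bigl(\frac{r^{4d+1}}\lambda+\int_{|z|>r}|z|\,d(\mi+\mf)\Bigr).
\]
In particular, if $\mf$ has a finite moment of order $k\ge2$, the left side is at most $C\lambda^{-(k-1)/(k+4d)}$.
\end{enumerate}
\end{theorem}

Since $\W(Q,Q')\le\int\|\omega\|_\infty\,d|Q-Q'|$, we obtain the following.

\begin{corollary}\label{cor:err}
Under Assumption~\ref{ass:tail}, every $\lambda$-MFE with $\lambda\ge1$ satisfies $\err(\bmu^\lambda)\le\W(P^{\lambda,\bmu^\lambda},P^{\bmu^\lambda})\le C/\lambda$.
\end{corollary}

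Say that the target is \emph{reached freely} if there is a flow with $\mu_t=R_t^{\bmu}$ for all $t$ and $\mu_T=\mf$. Such a flow is a $\lambda$-MFE with zero error for every $\lambda$.

\begin{theorem}\label{thm:lower}
Let Assumption~\ref{ass:tail} hold and let $\pf>0$ a.e. If the target is not reached freely, there are $c,\lambda_0>0$, which may depend on $f$, such that every $\lambda$-MFE with $\lambda\ge\lambda_0$ satisfies
\[
\frac c\lambda\le\W(\mu_T^\lambda,\mf)\le\err(\bmu^\lambda)\le\frac C\lambda .
\]
\end{theorem}

The constant $C_\star$ in the next statement does not depend on $\ell_f$.

\begin{theorem}\label{thm:weak}
There is $C_\star$ such that $\W(P^{\bmu},P^{\bmu'})\le C_\star\ell_f\,\dist(\bmu,\bmu')$ for all flows $\bmu,\bmu'$. If $C_\star\ell_f<1$, there is exactly one MFE $\hat\bmu$, and under Assumption~\ref{ass:tail} every $\lambda$-MFE with $\lambda\ge1$ satisfies
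\[
\dist(\bmu^\lambda,\hat\bmu)\le\frac{C}{(1-C_\star\ell_f)\lambda}.
\]
\end{theorem}

\subsection{Necessity of a tail condition}
When $f\equiv0$, the bridges do not depend on $\bmu$, so the $\lambda$-MFE $\bmu^\lambda$ is unique.

\begin{theorem}\label{thm:counter}
Let $f\equiv0$.
\begin{enumerate}
\item For every $d\ge1$ and $\eps>0$ there are boundary laws with bounded densities, satisfying Assumption~\ref{ass:standing}, such that $\err(\bmu^\lambda)\ge c\lambda^{-1/2-\eps}$ for all $\lambda\ge1$.
\item Let $d=2$ and let $h$ be a gauge with $h\bigl(h(r)^3\bigr)/\log r\to0$. There are a discrete, compactly supported $\mi$ and a uniform law $\mf$ on a set of finite volume such that
\[
\int e^{h(|w|)}\,\mf(dw)<\infty\qquad\text{and}\qquad\limsup_{n\to\infty}\ n\err(\bmu^n)=\infty .
\]
\end{enumerate}
\end{theorem}

Part (ii) applies, for example, when $h(r)=(\log r)^\beta$ for large $r$, with any $\beta>1$. Its target has moments of all orders. For such targets Theorem~\ref{thm:upper}(ii) gives the rate $\lambda^{-1+\eps}$ for every $\eps>0$, and the loss of $\eps$ cannot be removed.

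\section{Overview of the proofs}\label{sec:overview}

\subsection{Theorem~\ref{thm:upper}}
The optimality condition shows that the soft terminal law has a density $\rho$ with respect to $\mf$ such that $\rho-1$ is of order $1/\lambda$ in some $L^q$, $q>1$. It remains to show that the plan depends on $\rho$ in a Lipschitz way.

The soft and hard plans are related by $\pi^\lambda=e^{b(w)-a(z)}\pi$. Thus $\pi^\lambda-\pi$ is a current that runs from high to low values of the potentials $a,b$, and its total intensity across any level is $O(1/\lambda)$. By the Harnack inequality, the current through a cell of diameter $1/r$ in $B_r$ is controlled by the current across a single level, the median of $a$ on that cell. There are $O(r^{4d})$ cells, which gives part (ii).

To remove the factor $r^{4d}$ we separate the extreme levels from the typical ones. Very little current crosses an extreme level, and this pays for the number of cells. The typical levels fill an interval of length $O(1/\lambda)$, with a large constant that the tails of the marginals absorb.

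\subsection{Theorems~\ref{thm:lower} and~\ref{thm:weak}}
If the terminal error were $o(1/\lambda)$, the terminal cost $\lambda\log\rho$ would be negligible from above against any fixed competitor. The optimal energy would then tend to zero, and the target would be reached freely. For Theorem~\ref{thm:weak} we compare two bridges with the same marginals and different references, as in \cite[Proposition~3.12]{EN}, using the Jensen--Shannon inequalities of \cite{BDH}.

\subsection{Theorem~\ref{thm:counter}}
A distant piece of the target, of mass $m$, loses at least $m/\lambda$ under penalization. We force the resulting current through a chain of $m^{-2}$ links, each of which contributes $cm/\lambda$ to the error. To prescribe the links we place the initial law on the moment curve in $\R^4$, where any two points can be exposed by a single linear functional. This is the classical neighborliness of cyclic polytopes \cite{Gale}.

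\section{Proofs}\label{sec:proofs}
When the flow is fixed, we write $R,P,P^\lambda$ for $R^{\bmu},P^{\bmu},P^{\lambda,\bmu}$, and $\pi,\pi^\lambda$ for $P_{0,T},P^\lambda_{0,T}$. Norms $\|\cdot\|_q$ are those of $L^q(\mf)$.

\subsection{The soft bridge}

\begin{proposition}\label{prop:soft}
Let $\lambda\ge1$, let $\mathcal V\ge0$ be the value of \eqref{eq:soft}, and put $\rho:=dP_T^\lambda/d\mf$. Then $\rho>0$ $\mf$-a.e., and there is $\phi_\lambda\in L^1(\mi)$ with $\int\phi_\lambda\,d\mi=\mathcal V$ and $\phi_\lambda(z)\le C(1+|z|^2)$ such that
\begin{align}
\frac{d\pi^\lambda}{dR_{0,T}}(z,w)&=e^{\phi_\lambda(z)}\rho(w)^{-\lambda}\,\1_{\{\pf(w)>0\}},\label{eq:softform}\\
(1+\lambda)\log\rho(w)&=\log\int e^{\phi_\lambda(z)}p(z,w)\,\mi(dz)-\log\pf(w)\qquad\mf\text{-a.e.}\label{eq:mixture}
\end{align}
Moreover, for some $\kappa>0$ independent of $\lambda$ and $\bmu$,
\begin{equation}\label{eq:rho}
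(1-\rho)^+\le\frac C\lambda\bigl(1+|w|^2+\log^+\pf\bigr),\qquad
\|(\rho-1)^+\|_q\le\frac{Cq}\lambda\quad\text{for }1\le q\le1+\kappa\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Put $D:=d\pi^\lambda/dR_{0,T}$ and $\pi_0:=\mi\otimes\mf$. Since $P_T^\lambda\ll\mf$, we have $\pi^\lambda\ll\pi_0$. Use the convexity of $t\log t$ on $\{D>0\}$ and compute directly on $\{D=0\}$. This shows that the cost of $(1-\eps)\pi^\lambda+\eps\pi_0$ is at most
\[
(1-\eps)\mathcal V+\eps H(\pi_0\,|\,R_{0,T})+\pi_0(D=0)\,\eps\log\eps .
\]
Letting $\eps\downarrow0$, optimality forces $\pi_0(D=0)=0$. Hence $\pi^\lambda\sim\pi_0$ and $\rho>0$.

The function $F:=\log D+\lambda\log\rho(w)$ is in $L^1(\pi^\lambda)$, with integral $\mathcal V$. If $u$ is bounded and $\E^{\pi^\lambda}[u\,|\,z]=0$, then $(1+\eps u)\pi^\lambda$ is admissible for small $|\eps|$ and has cost $\mathcal V+\eps\int uF\,d\pi^\lambda+O(\eps^2)$. So $\int uF\,d\pi^\lambda=0$ for all such $u$, and $F$ is a function $\phi_\lambda$ of $z$. This is \eqref{eq:softform}. Taking the second marginal gives \eqref{eq:mixture}.

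Taking the first marginal and using $\rho^{-\lambda}\ge e^{\lambda(1-\rho)}$, $\int\rho\,d\mf=1$ and Jensen's inequality, we get
\[
-\phi_\lambda(z)=\log\int\rho^{-\lambda}\,\frac{p(z,\cdot)}{\pf}\,d\mf\ge\int\log\frac{p(z,\cdot)}{\pf}\,d\mf\ge-C(1+|z|^2).
\]
Jensen's inequality in \eqref{eq:mixture} gives $(1+\lambda)\log\rho\ge\mathcal V-C(1+|w|^2)-\log\pf$. As $1-\rho\le-\log\rho$, the first bound in \eqref{eq:rho} follows.

For small $\kappa\in(0,1)$, H\"older's inequality, $\int D^{-1}d\pi^\lambda\le1$ and Assumption~\ref{ass:standing}(i) yield
\[
\int\rho^{1+\kappa\lambda}\,d\mf=\int e^{\kappa\phi_\lambda}D^{-\kappa}\,d\pi^\lambda\le\Bigl(\int e^{\kappa\phi_\lambda/(1-\kappa)}\,d\mi\Bigr)^{1-\kappa}\le C .
\]
The second bound in \eqref{eq:rho} now follows from $(\rho-1)^+\le\rho^t/t$ with $t=(1+\kappa\lambda)/q\ge1$.
\end{proof}

Since $\|\rho-1\|_1=2\|(1-\rho)^+\|_1$, \eqref{eq:rho} gives
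\begin{equation}\label{eq:Lq}
\|\rho-1\|_1\le C/\lambda,\qquad\text{and under Assumption~\ref{ass:tail},}\quad\|\rho-1\|_{q'}\le C/\lambda,
\end{equation}
where $q':=\min\{q,1+\kappa\}>1$. By \eqref{eq:product} and \eqref{eq:softform}, $\pi^\lambda=e^{b(w)-a(z)}\pi$ for some real-valued measurable functions $a,b$.

\subsection{Lipschitz stability of the plan}
In this subsection $\pi$ is given by \eqref{eq:product}, and
\[
\pi'=e^{b(w)-a(z)}\,\pi
\]
is any probability measure of this form with first marginal $\mi$. We write $\rho\,\mf$ for its second marginal and set
\[
\Delta:=\pi'-\pi,\qquad\sigma:=|\Delta|=|e^{b-a}-1|\,\pi .
\]
Only parts (i) and (ii) of Lemma~\ref{lem:kernel} are used.

\begin{proposition}\label{prop:stab}\leavevmode
\begin{enumerate}
\item For every $r\ge1$, $\|\sigma\|\le Cr^{4d}\|\rho-1\|_1+2\sigma(S_r)$.
\item Under Assumption~\ref{ass:tail}\textup{(i)}, for all $q>1$ and $k\ge1$,
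\[
\int(1+|z|+|w|)^k\,d\sigma\le C\|\rho-1\|_q .
\]
\end{enumerate}
\end{proposition}

\subsubsection*{Step 1: The current across a level}
For $t\in\R$ let
\[
\Phi(t):=\sigma\bigl(\min\{a(z),b(w)\}\le t\le\max\{a(z),b(w)\}\bigr).
\]

\begin{lemma}\label{lem:cut}
For every $t\in\R$,
\begin{equation}\label{eq:cut}
\begin{aligned}
\sigma(a\le t<b)+\sigma(b\le t<a)&=\int_{\{b>t\}}(\rho-1)\,d\mf=\int_{\{b\le t\}}(1-\rho)\,d\mf,\\
\sigma(a<t\le b)+\sigma(b<t\le a)&=\int_{\{b\ge t\}}(\rho-1)\,d\mf=\int_{\{b<t\}}(1-\rho)\,d\mf .
\end{aligned}
\end{equation}
The sum of the two lines bounds $\Phi(t)$. In particular, $\Phi(t)\le\|\rho-1\|_1$.
\end{lemma}

\begin{proof}
Integrate $\1_{\{b>t\}}-\1_{\{a>t\}}$ against $\Delta$. Where this function is nonzero it has the sign of $b-a$, which is the sign of $\Delta$. The term involving $a$ integrates to zero because $\pi$ and $\pi'$ have the same first marginal. This proves the first line, and the second is proved in the same way. Finally, $\sigma(a=b)=0$, and each line is at most $\frac12\|\rho-1\|_1$.
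\end{proof}

\subsubsection*{Step 2: The current through a cell}

\begin{lemma}\label{lem:cell}
For every interval $J\subset\R$ and every $r\ge1$,
\[
\sigma(a\in J)\le Cr^{4d}\sup_{t\in J}\Phi(t)+2\sigma\bigl(\{a\in J\}\cap S_r\bigr).
\]
\end{lemma}

\begin{proof}
Let $A\subset B_r\cap\{a\in J\}$ be measurable with diameter at most $1/r$. We claim that
\begin{equation}\label{eq:onecell}
\sigma(A\times B_r)\le C\sup_{t\in J}\Phi(t)+\sigma(A\times B_r^c).
\end{equation}
We may assume $\pi(A\times B_r)>0$. Fix $z_0\in A$ and put $\nu_0:=\1_Ae^\phi\mi$ and $\nu_1:=\1_{B_r}e^\psi p(z_0,\cdot)\mf$. By Lemma~\ref{lem:kernel}(ii), there is a constant $K$, independent of $A$ and $r$, such that
\[
K^{-1}\nu_0\otimes\nu_1\le\pi|_{A\times B_r}\le K\nu_0\otimes\nu_1 .
\]
In particular $\nu_0$ and $\nu_1$ are finite and nonzero. Let $t\in J$ be a median of $a$ under $\nu_0$, and put $A_-:=A\cap\{a\le t\}$ and $A_+:=A\setminus A_-$. By monotonicity in $a$,
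\begin{align*}
\Delta^-(A_-\times B_r)&=\int_{A_-\times B_r}(1-e^{b-a})^+\,d\pi\le K\nu_0(A)\int(1-e^{b-t})^+\,d\nu_1\\
&\le2K\int_{\{a\ge t\}}\int_{\{b\le t\}}(1-e^{b-a})\,d\nu_1\,d\nu_0\le2K^2\Phi(t),\\
\Delta^+(A_+\times B_r)&=\int_{A_+\times B_r}(e^{b-a}-1)^+\,d\pi\le K\nu_0(A)\int(e^{b-t}-1)^+\,d\nu_1\\
&\le2K\int_{\{a\le t\}}\int_{\{b\ge t\}}(e^{b-a}-1)\,d\nu_1\,d\nu_0\le2K^2\Phi(t).
\end{align*}
The first marginal of $\Delta$ vanishes, so $|\Delta(A_\pm\times B_r)|\le\sigma(A_\pm\times B_r^c)$. Use $\sigma=2\Delta^-+\Delta$ on $A_-\times B_r$ and $\sigma=2\Delta^+-\Delta$ on $A_+\times B_r$. This gives \eqref{eq:onecell}.

Now partition $B_r\cap\{a\in J\}$ into at most $Cr^{4d}$ such sets $A$, sum \eqref{eq:onecell}, and add $\sigma(\{a\in J\}\cap S_r)$ to both sides.
\end{proof}

Taking $J=\R$ proves Proposition~\ref{prop:stab}(i).

\subsubsection*{Step 3: Typical and extreme levels}
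\begin{proof}[Proof of Proposition~\ref{prop:stab}\textup{(ii)}]
Put $\delta:=\|\rho-1\|_q$ and $\vartheta:=1-1/q$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_E|\rho-1|\,d\mf\le\delta\,\mf(E)^\vartheta\qquad\text{for every Borel set }E.
\end{equation}
Both boundary laws have moments of all orders. If $\delta>1$, the claim therefore follows from $\sigma\le\pi+\pi'$ and H\"older's inequality. Let $\delta\le1$. Then, for some $C_1\ge1$,
\begin{equation}\label{eq:tails}
\pi(S_r)\le C_1e^{-h(r)},\qquad(\pi+\pi')(S_r)\le Ce^{-\vartheta h(r)} .
\end{equation}
For $r\ge r_0$ define
\[
\ell:=h(r)^{1/3},\qquad m:=2C_1e^{-h(\ell)},
\]
where $r_0\ge1$ is a constant chosen so that $\ell\ge1$ and $m\le1/4$. Choose quantiles $t_-\le t_+$ with
\[
\mf(b<t_-)\le m\le\mf(b\le t_-),\qquad\mf(b>t_+)\le m\le\mf(b\ge t_+),
\]
and let $I:=[t_-,t_+]$.

\emph{Extreme levels.} By \eqref{eq:cut} and \eqref{eq:holder}, $\Phi(t)\le2\delta m^\vartheta$ for $t\notin I$, and $\sigma(a\in I,\ b\notin I)\le2\delta m^\vartheta$. Apply Lemma~\ref{lem:cell} with radius $2r$ to the two components of $\R\setminus I$. This gives
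\begin{equation}\label{eq:extreme}
\sigma(a\notin I\text{ or }b\notin I)\le Cr^{4d}\delta m^\vartheta+2\sigma(S_{2r}).
\end{equation}

\emph{Typical levels.} Let $\mi(A)\ge1/2$ and $\mf(E)\ge m$. By Lemma~\ref{lem:kernel}(i), the restriction of $\pi$ to $B_\ell\times B_\ell$ is within a factor $e^{C\ell^2}$ of a product measure. Since $\pi(S_\ell)\le m/2$ and $h(\ell)\le1+\ell$, it follows that
\[
\pi(A\times E)\ge e^{-C\ell^2}\,\pi\bigl((A\cap B_\ell)\times B_\ell\bigr)\,\pi\bigl(B_\ell\times(E\cap B_\ell)\bigr)\ge\frac m8e^{-C\ell^2}\ge e^{-C'\ell^2}.
\]
Let $t$ be the midpoint of $I$. If $\mi(a\le t)\ge1/2$, take $A=\{a\le t\}$ and $E=\{b\ge t_+\}$. Otherwise take $A=\{a\ge t\}$ and $E=\{b\le t_-\}$. In both cases $t$ lies between $a$ and $b$ on $A\times E$, and there $|e^{b-a}-1|\ge1-e^{-|I|/2}$. Hence
\[
(1-e^{-|I|/2})\,e^{-C'\ell^2}\le\Phi(t)\le\delta .
\]
Now $|e^x-1|\le(1-e^{-|x|})(1+e^x)$ and $1-e^{-|I|}\le2(1-e^{-|I|/2})$. Together with \eqref{eq:tails}, this yields
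\begin{equation}\label{eq:typical}
\sigma\bigl(S_r\cap\{a\in I,\ b\in I\}\bigr)\le2\delta e^{C'\ell^2}(\pi+\pi')(S_r)\le C\delta\exp\bigl(C'h(r)^{2/3}-\vartheta h(r)\bigr).
\end{equation}

\emph{Iteration.} By Assumption~\ref{ass:tail}(i), both $m$ and the exponential in \eqref{eq:typical} decay faster than every power of $r$. Adding \eqref{eq:extreme} and \eqref{eq:typical}, we obtain
\[
\sigma(S_r)\le C\delta r^{-k-1}+2\sigma(S_{2r}),\qquad r\ge r_0 .
\]
By \eqref{eq:tails}, $2^n\sigma(S_{2^nr})\to0$. Iterating and using $k\ge1$ therefore gives $\sigma(S_r)\le C\delta r^{-k-1}$ for $r\ge r_0$. Part (i) with $r=r_0$ then gives $\|\sigma\|\le C\delta$. These two bounds imply the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $\sigma=|\pi^\lambda-\pi|$. Since $|P^\lambda-P|=\int R^{z,w}\,\sigma(dz,dw)$, Lemma~\ref{lem:kernel}(iii) gives
\[
\int(1+\|\omega\|_\infty)^k\,d|P^\lambda-P|\le C\int(1+|z|+|w|)^k\,d\sigma .
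\]
Part (i) thus follows from Proposition~\ref{prop:stab}(ii) and \eqref{eq:Lq}.

For part (ii), the range $\lambda\le1/\kappa$ is covered by \eqref{eq:apriori}. For $\lambda\ge1/\kappa$, \eqref{eq:rho} gives $\int|w|(\rho-1)^+d\mf\le C/\lambda$. On $S_r$ we have $1+|z|+|w|\le3|z|\1_{\{|z|>r\}}+3|w|\1_{\{|w|>r\}}$. Hence
\[
\mathcal T:=\int_{S_r}(1+|z|+|w|)\,d\sigma\le\frac C\lambda+6\int_{|z|>r}|z|\,d(\mi+\mf).
\]
Since $\sigma(S_r)\le\mathcal T/r$, Proposition~\ref{prop:stab}(i) and \eqref{eq:Lq} bound the integral over $B_r\times B_r$ by $3r\|\sigma\|\le Cr^{4d+1}/\lambda+6\mathcal T$. This proves (ii). Its last assertion follows with $r=\lambda^{1/(k+4d)}$.\qed

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:weak}}

\begin{lemma}\label{lem:flow}
Let $R=R^{\bmu}$, $R'=R^{\bmu'}$ and $\eta:=\ell_f\dist(\bmu,\bmu')\le1$. Then $R\sim R'$, and $\Xi:=\log(dR'/dR)$ satisfies, for every probability $Q$ with $\min\{H(Q|R),H(Q|R')\}<\infty$,
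\[
\int\Xi^2\,dQ\le C\eta^2\bigl(1+\min\{H(Q\,|\,R),H(Q\,|\,R')\}\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\eta>0$. By Girsanov's theorem, $\Xi=M_T-\frac12\langle M\rangle_T$ for a continuous $R$-martingale $M$ with $M_0=0$ and $\langle M\rangle_T\le T\eta^2$. Hence $\E^R\exp(c\,\Xi^2/\eta^2)\le C$. Apply the Donsker--Varadhan inequality, and then exchange $R$ and $R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Only the first inequality needs proof. Suppose it fails. Then there are $\lambda_n\to\infty$ and $\lambda_n$-MFEs $\bmu^n$ with $\lambda_n\W(\mu_T^n,\mf)\to0$. Write $P^n,R^n,\rho_n,\mathcal V_n$ for the associated soft bridge, reference law, density and value. We have
\begin{equation}\label{eq:weakzero}
\lambda_n\int g\,(\rho_n-1)\,d\mf\longrightarrow0
\end{equation}
for every bounded Lipschitz $g$. By \eqref{eq:Lq}, $\lambda_n(\rho_n-1)$ is bounded in $L^{q'}(\mf)$. So \eqref{eq:weakzero} extends by density to all bounded measurable $g$.

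The laws $R^n$ are tight because of the uniform linear growth of $f$. By \eqref{eq:apriori}, the $P^n$ are then relatively compact in $\mathcal P_1(\Omega)$. Pass to a subsequence with limit $P^\star$, and let $\bmu^\star$ be its flow of marginals and $R^\star:=R^{\bmu^\star}$. Then $\dist(\bmu^n,\bmu^\star)\to0$, $R^n\to R^\star$ and $P_T^\star=\mf$. The target is not reached freely, so $P^\star\ne R^\star$. Lower semicontinuity gives
\begin{equation}\label{eq:positive}
0<H(P^\star\,|\,R^\star)\le\liminf_n\mathcal V_n<\infty .
\end{equation}

Let $Q$ satisfy $Q_0=\mi$, $H(Q|R^\star)<\infty$ and $Q_T=g\,\mf$ with $g$ bounded. By Lemma~\ref{lem:flow}, $H(Q|R^n)\to H(Q|R^\star)$. By \eqref{eq:rho}, $\log\rho_n$ is integrable above, and by \eqref{eq:mixture} and Jensen's inequality it is $\mf$-integrable below. So \eqref{eq:softform} gives, for large $n$,
\[
0\le H(Q\,|\,P^n)=H(Q\,|\,R^n)-\mathcal V_n+\lambda_n\int g\log\rho_n\,d\mf .
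\]
Using $\log\rho_n\le\rho_n-1$ and \eqref{eq:weakzero}, we get $\limsup_n\mathcal V_n\le H(Q|R^\star)$.

It remains to make $H(Q|R^\star)$ small. Let $R_z^\star,P_z^\star$ be the conditional laws given $Z_0=z$. Put $G_j:=\{\pf(Z_T)\ge1/j\}$ and $e_j(z):=1-R_z^\star(G_j)$, which tends to $0$ because $\pf>0$ a.e. Define
\[
Q^j:=\int\bigl(\1_{G_j}R_z^\star+e_j(z)P_z^\star\bigr)\,\mi(dz).
\]
Then $Q_0^j=\mi$, and $Q_T^j\le(Cj+1)\mf$ by Lemma~\ref{lem:kernel}(i). Convexity and dominated convergence give
\[
H(Q^j\,|\,R^\star)\le\int\bigl[-(1-e_j)\log(1-e_j)+e_jH(P_z^\star\,|\,R_z^\star)\bigr]\,\mi(dz)\longrightarrow0 .
\]
Hence $\mathcal V_n\to0$, contradicting \eqref{eq:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Use the notation of Lemma~\ref{lem:flow}, with $P=P^{\bmu}$ and $P'=P^{\bmu'}$. If $\eta>1$, the first claim follows from \eqref{eq:apriori}, so let $\eta\le1$. Put $\bar P:=\frac12(P+P')$ and $\js:=\frac12H(P|\bar P)+\frac12H(P'|\bar P)$. As in \cite[Lemma~4.19]{BDH}, write $dP/d\bar P=1+u$. Then $\int u^2\,d\bar P\le2\js$, so by Cauchy--Schwarz, for every square-integrable $F$,
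\begin{equation}\label{eq:js}
\Bigl|\int F\,d(P'-P)\Bigr|\le2\Bigl(\js\int F^2\,d(P+P')\Bigr)^{1/2}.
\end{equation}
The measure $\bar P$ is admissible in \eqref{eq:hard}, and $\frac12H(P|R)+\frac12H(P'|R)=H(\bar P|R)+\js$. Therefore $2\js\le H(P'|R)-H(P|R)$. Add the symmetric inequality and use \eqref{eq:js}, Lemma~\ref{lem:flow} and \eqref{eq:apriori}:
\[
4\js\le\int\Xi\,d(P'-P)\le C\eta\,\js^{1/2}.
\]
So $\js\le C\eta^2$, and \eqref{eq:js} with $1$-Lipschitz $F$ gives $\W(P,P')\le C_\star\eta$.

If $C_\star\ell_f<1$, the map $\bmu\mapsto(P_t^{\bmu})_t$ is a contraction of the complete space of flows. Its fixed point $\hat\bmu$ satisfies $\dist(\bmu^\lambda,\hat\bmu)\le\err(\bmu^\lambda)+C_\star\ell_f\dist(\bmu^\lambda,\hat\bmu)$, as observed in \cite[Section~5]{BDH}. Corollary~\ref{cor:err} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
For $f\equiv0$ the kernel is Gaussian. After invertible linear changes of variables $z\mapsto x$ and $w\mapsto y$, it is a multiple of $e^{-|x-y|^2/2}$. If $\mi$ has compact support, Proposition~\ref{prop:soft} gives
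\begin{equation}\label{eq:rhogauss}
(1+\lambda)\log\rho\le C-\tfrac14|y|^2-\log\pf .
\end{equation}

For (i), let $\mi$ be uniform on $B_1$ and $\pf\propto(1+|w|)^{-2d-2-2\eps}$. By \eqref{eq:rhogauss}, $\rho\le1/2$ on $\{|w|\ge C\sqrt\lambda\}$. Testing with $(|w|-C\sqrt\lambda)^+$ gives $\W(P_T^\lambda,\mf)\ge c\lambda^{-1/2-\eps}$.

We now prove (ii), working in the variables $x,y\in\R^4$.

\subsubsection*{Step 1: Construction}
For a large integer $N$, set
\[
L:=N^5,\quad m:=N^{-1/2},\quad\Lambda:=h(N^6),\quad r:=\Lambda^{5/2},\quad\eps:=e^{-\Lambda},\quad\lambda:=\lceil\eps^{-8}\rceil .
\]
As $N\to\infty$, the hypotheses on $h$ give
\begin{equation}\label{eq:scales}
\log N=o(\Lambda),\qquad h(\Lambda^3)=o(\log N),\qquad r=N^{o(1)},\qquad\log\lambda=o(\sqrt r).
\end{equation}
The third relation follows from the second because $h(u)\ge\log u$ for large $u$. Choose $N_1<N_2<\cdots$ with $N_1$ large and $\log r_{k+1}\ge L_k$, where the index $k$ marks the parameters of $N_k$. We omit the index when dealing with generation $k$.

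Let $x(s):=(s,s^2,s^3,s^4)$. We identify $y\in\R^4$ with the polynomial $y(s)=y\cdot x(s)$, and polynomials that differ by a constant with each other. The \emph{atoms} of generation $k$ are $s_1,\dots,s_N$, where $s_N:=-1-1/k$ and, for $1\le j<N$,
\[
s_j:=1+\frac1k+\frac j{N^2}\quad(j\text{ odd}),\qquad s_j:=3+\frac1k+\frac j{N^2}\quad(j\text{ even}).
\]
They have weight $\varpi(s_j):=e^{-\sqrt r}$. There is also one atom $s_0:=0$ of generation $0$, with weight $1$. All atoms lie in $[-2,5]$, and $|s_j-s_{j-1}|\ge1$ for $1\le j\le N$. Among the atoms of generation at most $k$, all gaps are at least $N^{-2}$, and $s_N$ is at distance at least $k^{-2}$ from the others.

Define
\begin{gather*}
y_1(s):=-Ls^2(s-s_1)^2+\sqrt r\,s/s_1,\qquad y_{N+1}(s):=-r(s-s_N)^2,\\
y_j(s):=-L(s-s_{j-1})^2(s-s_j)^2\qquad(2\le j\le N).
\end{gather*}
The \emph{balls} of generation $k$ are $Y_1,\dots,Y_{N+1}$, centered at these points. The first $N$ have radius $\eps$, and $Y_{N+1}$ has volume $m$. One more ball, of generation $0$ and centered at the origin, brings the total volume to $1$. The coefficients of $s^3$ show that $y_1,\dots,y_N$ are at mutual distance at least $N^3$. The coefficients of $s^4$ show that they are at distance at least $L/2$ from all other balls. The coefficients of $s^2$ separate the remaining balls, so all balls are disjoint.

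Let $\mf$ be uniform on the union of the balls. By \eqref{eq:scales}, generation $k$ contributes at most $me^{h(\Lambda^3)}+CN\eps^4e^\Lambda\le N^{-1/3}$ to $\int e^{h(|w|)}d\mf$, which is therefore finite. Set
\[
\pi(s,dy):=\pi(s|y)\,\mf(dy),\qquad\pi(s|y):=\frac{\varpi(s)e^{y(s)}}{\sum_{s'}\varpi(s')e^{y(s')}},
\]
where $s$ stands for the point $x(s)$, and let $\mi$ be the first marginal of $\pi$. Then Assumption~\ref{ass:standing} holds. The plan $\pi$ has the form \eqref{eq:product}, so $\pi=P_{0,T}$.

\subsubsection*{Step 2: The plans are concentrated on a chain}
Let $k$ be large and $\sigma:=|\pi^\lambda-\pi|$. Call a quantity \emph{negligible} if it is $O(e^{-\sqrt r/2})$; by \eqref{eq:scales} it is then $o(m/\lambda)$. The \emph{links} of generation $k$ are the sets
\[
\{s_{j-1}\}\times Y_j\quad(1\le j\le N),\qquad\{s_j\}\times Y_j\quad(1\le j\le N),\qquad\{s_N\}\times Y_{N+1}.
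\]
Let $E$ be the set of pairs $(s,y)$ that are not in a link and for which $s$ or $y$ has generation $k$. We claim that $\sigma(E)$ is negligible.

Consider $\pi$ first.
\begin{itemize}
\item For $y\in Y_j$ with $j\le N$, we have $\pi(s_j|y)/\pi(s_{j-1}|y)=e^{O(\eps)}$. Every other atom of generation at most $k$ has $\pi(s|y)\le e^{C\sqrt r-N/4}$.
\item For $y\in Y_{N+1}$, every atom $s\ne s_N$ of generation at most $k$ has $\pi(s|y)\le Ce^{\sqrt r-r/k^4}$.
\item For $y$ of generation less than $k$, the atoms of generation $k$ have total conditional probability at most $Ne^{CL_{k-1}-\sqrt r}\le Nr^Ce^{-\sqrt r}$.
\item For $y$ of generation at most $k$, the later atoms have total conditional probability at most $e^{CL}\sum_{i>k}N_ie^{-\sqrt{r_i}}$. The later balls have total volume at most $Cm_{k+1}\le Ce^{-L/2}$.
\end{itemize}
There are at most $2N$ atoms of generation at most $k$. So $\pi(E)$ is negligible, as are the $\mi$-mass of the later atoms and the $\mf$-mass of the later balls. Also, each link in $Y_j$, $j\le N$, has $\pi$-mass at least $c\eps^4$.

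Since $\mf$ has moments of all orders, Theorem~\ref{thm:upper}(ii) gives
\begin{equation}\label{eq:crude}
\|\sigma\|\le C\lambda^{-9/10}\le C\eps^{7.2}.
\end{equation}
Write $\pi^\lambda=e^{b-a}\pi$ and consider any generation $i$ with $1\le i\le k$. For $1\le j\le N_i$, the ratio of the $\pi^\lambda$-masses of its links $\{s_j\}\times Y_j$ and $\{s_{j-1}\}\times Y_j$ is $\exp(a(s_{j-1})-a(s_j)+O(\eps_i))$. By \eqref{eq:crude} this ratio is also $e^{O(\eps_i)}$. Summing along the chain gives $|a(s)-a(s_0)|\le CN_i\eps_i\le C$ for every atom $s$ of generation $i$.

By \eqref{eq:rhogauss}, $\rho\le C$. Hence, when both $s$ and $y$ have generation at most $k$,
\[
\pi^\lambda(s,dy)=\rho(y)\,\frac{e^{-a(s)}\pi(s|y)}{\sum_{s'}e^{-a(s')}\pi(s'|y)}\,\mf(dy)\le C\pi(s,dy).
\]
The remaining pairs have negligible $\pi^\lambda$-mass, because the marginals of $\pi^\lambda$ are $\mi$ and $\rho\mf$. This proves the claim.

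\subsubsection*{Step 3: The current along the chain}
By \eqref{eq:rhogauss}, $\rho\le1$ on the balls of generation $k$, and $\rho\le e^{-4/\lambda}\le1-2/\lambda$ on $Y_{N+1}$. Let $\Delta:=\pi^\lambda-\pi$ and $1\le j\le N$. As $\Delta(\{s_j,\dots,s_N\}\times\R^4)=0$, we get
\[
\Delta(\{s_j\}\times Y_j)\ge\int_{Y_{j+1}\cup\dots\cup Y_{N+1}}(1-\rho)\,d\mf-2\sigma(E)\ge\frac{2m}\lambda-2\sigma(E).
\]
Since also $\int_{Y_j}(\rho-1)\,d\mf\le0$, Step~2 gives
\begin{equation}\label{eq:current}
\Delta(\{s_j\}\times Y_j)\ge\frac m\lambda,\qquad\Delta(\{s_{j-1}\}\times Y_j)\le-\frac m\lambda\qquad(1\le j\le N).
\end{equation}

\subsubsection*{Step 4: A test function at time $T/2$}
The mean of the bridge is the cubic Hermite interpolant of its endpoints. At time $T/2$ it equals
\[
\Bigl(\tfrac12(X_0+X_T)+\tfrac T8(V_0-V_T),\ \tfrac3{2T}(X_T-X_0)-\tfrac14(V_0+V_T)\Bigr),
\]
which is an invertible linear function of either endpoint. So under the bridge $Z_{T/2}=Ax+By+\xi$, where $A,B$ are invertible and $\xi$ is a centered Gaussian vector whose law does not depend on $(x,y)$. Put
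\[
\zeta_j:=By_j+\tfrac12A\bigl(x(s_j)+x(s_{j-1})\bigr),\qquad e_j:=\tfrac12A\bigl(x(s_j)-x(s_{j-1})\bigr),
\]
so that $c\le|e_j|\le C$. Let $\chi:\R^4\to[0,1]$ be Lipschitz, equal to $1$ on $B_1$ and to $0$ outside $B_2$. Define
\[
F(\zeta):=\sum_{j=1}^N\chi\Bigl(\frac{\zeta-\zeta_j}N\Bigr)\tanh\bigl(e_j\cdot(\zeta-\zeta_j)\bigr),\qquad G(s,y):=\E F\bigl(Ax(s)+By+\xi\bigr).
\]
The summands have disjoint supports, so $|F|\le1$ and $F$ is $C$-Lipschitz. Let $\gamma_j:=\E\tanh(|e_j|^2+e_j\cdot\xi)$. By the symmetry of $\xi$ we have $\gamma_j\ge c$, and
\[
G=\gamma_j+O(\eps)\ \text{ on }\{s_j\}\times Y_j,\qquad G=-\gamma_j+O(\eps)\ \text{ on }\{s_{j-1}\}\times Y_j .
\]
If $y$ lies in a ball other than $Y_1,\dots,Y_N$, then $|G|\le e^{-cN^2}$. All remaining pairs belong to $E$. By \eqref{eq:current} and \eqref{eq:crude},
\[
C\,\W(P_{T/2}^\lambda,P_{T/2})\ge\int G\,d\Delta\ge\frac{cNm}\lambda-C\eps\|\sigma\|-\sigma(E)-2e^{-cN^2}\ge\frac{c\sqrt N-C}\lambda .
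\]
Thus $\lambda_k\err(\bmu^{\lambda_k})\to\infty$.\qed

\section{Future direction}\label{sec:future}

\paragraph{The hypotheses on the target.}
The exponents $1/3$ and $3$ leave a range of gauges undecided. The example of Theorem~\ref{thm:counter}(ii) uses $d=2$ and a discrete initial law. We have not determined whether Assumption~\ref{ass:tail}(ii) can be removed. Without it, for a target with a stretched exponential moment, Theorem~\ref{thm:upper}(ii) loses at most a power of $\log\lambda$. We do not claim that the exponent $(k-1)/(k+4d)$ is optimal.

\paragraph{Uniqueness.}
Theorem~\ref{thm:weak} covers the modified Cucker--Smale model of \cite{BDH} when the coupling strength is small. Uniqueness for that model at arbitrary strength remains open.

\appendix
\section{Proof of Lemma~\ref{lem:kernel}}\label{app:kernel}
Write $f_t(z):=f(t,z,\mu_t)$. Let $\theta_s(y)=(\theta_s^x(y),\theta_s^v(y))$ be the value at time $T$ of the solution of $\dot x=v$, $\dot v=f_t(x,v)$ started from $y$ at time $s$. By \cite[Theorem~1.1]{DM}, the law of $Z_T$ given $Z_s=y$ has a density $p_s(y,\cdot)$ satisfying
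\begin{equation}\label{eq:DM}
\frac{e^{-C\mathcal Q}}{C(T-s)^{2d}}\le p_s(y,w)\le\frac{Ce^{-\mathcal Q/C}}{(T-s)^{2d}},\qquad
\mathcal Q:=\frac{|\theta_s^x(y)-w^x|^2}{(T-s)^3}+\frac{|\theta_s^v(y)-w^v|^2}{T-s},
\end{equation}
with $C=C(T,d,C_f)$. Gronwall's lemma gives $c|y|-C\le|\theta_s(y)|\le C(1+|y|)$. Part (i) follows.

\smallskip
(ii) We use the coupling of \cite{GW}. Let $\xi:[0,T/2]\to\R^d$ be the cubic polynomial with $(\xi,\dot\xi)(0)=z-z'$ and $(\xi,\dot\xi)(T/2)=0$. Let $Z'$ solve the uncontrolled equation from $z'$. On $[0,T/2]$, the process $\tilde Z:=Z'+(\xi,\dot\xi)$ solves the same equation from $z$ with $dW$ replaced by $dW+u\,dt$, where
\[
u_t=\ddot\xi_t+f_t(Z'_t)-f_t(\tilde Z_t),\qquad|u_t|\le C|z-z'|.
\]
Moreover $\tilde Z_{T/2}=Z'_{T/2}$. The Girsanov density $\mathcal E$ that removes $u$ satisfies $(\E\mathcal E^n)^{1/n}\le e^{Cn|z-z'|^2}$ for $n>1$.

For a ball $A$, let $F(y):=|A|^{-1}\int_Ap_{T/2}(y,w)\,dw$, which is at most a constant $C_0$ by \eqref{eq:DM}. By the Markov property and H\"older's inequality,
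\[
\frac1{|A|}\int_Ap(z,w)\,dw=\E\bigl[\mathcal EF(Z'_{T/2})\bigr]\le e^{Cn|z-z'|^2}C_0^{1/n}\Bigl(\frac1{|A|}\int_Ap(z',w)\,dw\Bigr)^{1-1/n}.
\]
Shrinking $A$ to a Lebesgue point gives, for a.e.\ $w$,
\[
\log\frac{p(z,w)}{p(z',w)}\le Cn|z-z'|^2+\frac1n\log\frac{C_0}{p(z',w)} .
\]
Take $n=2r^2$ and use (i).

\smallskip
(iii) Let $R_z$ be the reference law started at $z$. Choose $C_2$ large and let $K\ge C_2(1+|z|)$ be an integer. By Gronwall's lemma, $\|Z\|_\infty\le C(1+|z|+\|W\|_\infty)$, so $R_z(\|Z\|_\infty>K)\le Ce^{-cK^2}$.

If $|y|=K\ge C_2(1+|w|)$, then $|\theta_s(y)-w|\ge1$, and \eqref{eq:DM} gives $p_s(y,w)\le C$ for all $s<T$. The strong Markov property at the first time that $|Z|$ reaches $K$ therefore yields
\[
R_z(\|Z\|_\infty>K,\ Z_T\in dw)\le Ce^{-cK^2}\,dw\qquad\text{on }\{w:C_2(1+|w|)\le K\}.
\]
Divide by $p(z,w)$ and use (i). For a.e.\ $(z,w)$ and all integers $K\ge C_2(1+|z|+|w|)$,
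\[
R^{z,w}(\|Z\|_\infty>K)\le\exp\bigl(C(1+|z|^2+|w|^2)-cK^2\bigr).
\]
This implies (iii).\qed

\end{document}
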